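\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THEO}{Theorem}
\renewcommand{\theTHEO}{\Alph{THEO}}
\newtheorem*{CORO}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[lemma]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\Cb}{\mathcal C_b}
\newcommand{\Un}{\mathbf 1}
\newcommand{\up}{\uparrow}
\newcommand{\elaw}{\stackrel{\rm d}{=}}

\begin{document}

\title{Intertwining and convolving one-sided L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every spectrally negative L\'evy process with non-negative mean, reflected at its infimum, is intertwined by an explicit Markov kernel with the same process reflected at its supremum. This frees from self-similarity a relation between fractional derivatives due to Patie and Simon. The same construction gives a positive product formula for the scale functions, on the half-line and on an interval. It makes the process conditioned to stay positive a L\'evy process for a commutative convolution on $\R^+$, a property which in unbounded variation characterizes the absence of positive jumps. We also determine when the reflected process has this property, and obtain a product formula for the Mittag-Leffler function.
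\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Fix two constants $m,c\ge0$ and a convex function $k\ge 0$ on $(0,\infty)$ which is integrable at zero and vanishes at infinity, with $(c,k)\neq(0,0)$. We are interested in the operators
\begin{align*}
\Delta_+f(x)&=mf'(x)+cf''(x)+\int_0^xk(x-t)f''(t)\,dt,\\
D_-f(x)&=-mf'(x)+cf''(x)+\int_x^\infty k(t-x)f''(t)\,dt,
\end{align*}
acting on smooth, compactly supported functions on $\R^+=[0,\infty)$ with $f'(0)=0$. For $m=c=0$ and $k(t)=t^{1-\alpha}/\Gamma(2-\alpha)$, they are the Caputo and the right-sided Riemann--Liouville derivatives of order $\alpha\in(1,2)$. In general, let $\Pi$ be the measure $k''$ and let $Y$ be the L\'evy process such that $\E[e^{\theta Y_t}]=e^{t\psi(\theta)}$, where
$$\psi(\theta)=m\theta+c\theta^2+\int_0^\infty(e^{-\theta r}-1+\theta r)\,\Pi(dr),\qquad\theta\ge0.$$
Apart from pure drifts, every L\'evy process with no positive jumps and non-negative mean arises in this way. If $S$ and $I$ are the running supremum and infimum of $Y$, then $\Delta_+$ and $D_-$ are the expressions of the generators $\hat L$ and $L$ of the reflected processes
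$$\hat X=Y-I\qquad\mbox{and}\qquad X=S-Y.$$
We write $\hat P_t$ and $P_t$ for their semigroups. They are strongly continuous on the space $\mathcal C$ of continuous functions on $\R^+$ having a finite limit at infinity, and the domains of $\hat L$ and $L$ are understood in this space.

In the stable case $\psi(\theta)=\theta^\alpha$, Patie and Simon \cite{PS} proved that $\Delta_+\V=\V D_-$, where $\V f(x)=\E[f(xV_\alpha)]$ and $V_\alpha$ has density
\begin{equation}\label{va}
\frac{(-\sin\pi\alpha)\,t^{\alpha-2}(1+t)}{\pi(t^{2\alpha}-2t^\alpha\cos\pi\alpha+1)}\cdot
\end{equation}
They asked whether this is an instance of a general pattern, covering either all stable processes or a larger class of operators. Both their proof and the form of their kernel rest on self-similarity. Our first result shows that the relation itself does not.

The derivative $\psi'$ is the Laplace exponent of a subordinator $\Sigma$ with drift $2c$, L\'evy measure $r\,\Pi(dr)$ and a lifetime $\zeta$ which is exponential with rate $m$. Cut each jump of $\Sigma$ in two at an independent uniform point, and cut the drift in two equal halves. This gives a bivariate subordinator $(A,B)$ with $A+B=\Sigma$. Set
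$$\beta(x)=\sup\{B_s:\ s<\zeta,\ A_s\le x\},\qquad x\ge0.$$
By a \emph{continuous kernel} we mean a Markov kernel which preserves the class $\Cb$ of bounded continuous functions.

\begin{THEO}\label{A}
The kernel $\V f(x)=\E[f(\beta(x))]$ is the unique continuous kernel such that $\V(0,\cdot)=\delta_0$ and
$$\hat P_t\V=\V P_t,\qquad t\ge0.$$
It maps ${\rm Dom}\,L$ into ${\rm Dom}\,\hat L$, and $\hat L\V f=\V Lf$ for every $f\in{\rm Dom}\,L$. In particular, if $\beta$ is independent of $Y$ then $-I_t\elaw\beta(S_t)$ for every $t\ge 0$.
\end{THEO}

No regularity is asked of $\Pi$, and the condition $m\ge0$ is necessary, see Remarks \ref{RA}. In the stable case $\beta(1)$ has the density \eqref{va}.

The pair $(A,B)$ also carries an algebraic structure. For $q\in\C$, let $W^{(q)}$ and $Z^{(q)}$ be the scale functions of $Y$. The first one vanishes on $(-\infty,0)$, is continuous on $\R^+$ and has Laplace transform $1/(\psi(\theta)-q)$; the second one is $Z^{(q)}(x)=1+q\int_0^xW^{(q)}$. We set $W=W^{(0)}$. Let
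$$U(du,dv)=\E\int_0^\zeta\Un_{\{A_s\in du,\,B_s\in dv\}}\,ds$$
be the potential measure of $(A,B)$, and define for $x,y\ge 0$ a positive measure $M_{x,y}$ on $[0,x+y]$ by
$$M_{x,y}(F)=\int_{[0,x]\times[0,y]}F(x+y-u-v)\,U(du,dv).$$
A \emph{convolution} on $\R^+$ is a weakly continuous family $(x,y)\mapsto\delta_x\circ\delta_y$ of probability measures on $\R^+$ whose bilinear extension is commutative and associative, with unit $\delta_0$. Its \emph{translations} are the kernels $x\mapsto\nu\circ\delta_x$, where $\nu$ is a probability measure. A Markov process with semigroup $Q_t$ is a \emph{L\'evy process for} $\circ$ if $Q_t(x,\cdot)=\delta_x\circ Q_t(0,\cdot)$ for all $t,x\ge 0$. Finally, $Y^\up$ denotes the process $Y$ conditioned to stay positive, and $P^\up_t$ its semigroup on $\R^+$.

\begin{THEO}\label{B}
{\rm (a)} For all $x,y\ge0$ and $q\in\C$,
$$W^{(q)}(x)\,W^{(q)}(y)=\int W^{(q)}(z)\,M_{x,y}(dz).$$

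{\rm (b)} The process $Y^\up$ is a L\'evy process for a unique convolution, which is given by
$$\delta_x\circ\delta_y(dz)=\frac{W(z)}{W(x)W(y)}\,M_{x,y}(dz),\qquad x,y>0.$$
The continuous kernels commuting with $(P^\up_t)$ are exactly its translations.

{\rm (c)} Consider any real L\'evy process which has unbounded variation and does not drift to $-\infty$. Conditioned to stay positive, it is a L\'evy process for some convolution if and only if it has no positive jumps.
\end{THEO}

When $Y$ is a Brownian motion, $Y^\up$ is the three-dimensional Bessel process and $\circ$ is the addition of isotropic random vectors in $\R^3$. In general there is no ambient group, and yet the convolution survives.

Positivity also survives the presence of a second boundary. The eigenfunctions of $Y$ killed outside $(0,a)$ are the $W^{(q)}$ such that $W^{(q)}(a)=0$, and these $q$ are in general not real. By Theorem 2 in \cite{B97}, when $Y$ has absolutely continuous transition probabilities there is a \emph{ground state}, that is a function $W^{(p)}$, with $p$ real, which is positive on $(0,a)$ and vanishes at $a$.

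\begin{THEO}\label{Cc}
Let $a>0$. For all $x,y\in[0,a]$ there is a positive measure $M^a_{x,y}$ on $[0,a]$ such that
$$W^{(q)}(x)\,W^{(q)}(y)=\int W^{(q)}(z)\,M^a_{x,y}(dz)$$
for every $q\in\C$ with $W^{(q)}(a)=0$. If there is a ground state $W^{(p)}$, then $|W^{(q)}|\le W^{(p)}$ on $[0,a]$ for every such $q$.
\end{THEO}

For the reflected process the convolution may fail to exist, and we can say exactly when. We write CM for completely monotone.

\begin{THEO}\label{D}
The process $\hat X$ is a L\'evy process for some convolution $\diamond$ if and only if the function
$$\varrho(\theta)=\frac{\psi(\theta)}{\theta\,\psi'(\theta)}$$
is {\rm CM} on $(0,\infty)$. In this case $\diamond$ is unique, and the continuous kernels commuting with $(\hat P_t)$ are exactly its translations. Moreover $\delta_x\diamond\delta_y$ is carried by $[0,x+y]$ and
\begin{equation}\label{ZZ}
Z^{(q)}(x)\,Z^{(q)}(y)=\int Z^{(q)}(z)\,\delta_x\diamond\delta_y(dz),\qquad q\in\C.
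\end{equation}
\end{THEO}

The criterion holds for all mixtures of fractional derivatives with orders in $[1,2]$. For a single order one has $Z^{(q)}(x)=E_\alpha(qx^\alpha)$, where $E_\alpha$ is the Mittag-Leffler function. The resulting formula is explicit, and interpolates between the addition theorems for the exponential and for the cosine.

\begin{CORO}
For $\alpha\in(1,2)$, $x,y>0$ and $q\in\C$,
\begin{align*}
E_\alpha(qx^\alpha)E_\alpha(qy^\alpha)=\frac1\alpha E_\alpha(q(x+y)^\alpha)&+\int_0^xE_\alpha(q(x-t)^\alpha)\,\ell_y(t)\,dt\\
&+\int_0^yE_\alpha(q(y-t)^\alpha)\,\ell_x(t)\,dt,
\end{align*}
where $\ell_x$ is the positive function
$$\ell_x(t)=\frac{(-\sin\pi\alpha)\,x^\alpha t^{\alpha-1}}{\pi(t^{2\alpha}-2x^\alpha t^\alpha\cos\pi\alpha+x^{2\alpha})}\cdot$$
\end{CORO}

The works closest to Theorem \ref{A} use scaling. Letemplier and Simon \cite{LS} factorized the passage times of stable processes with different asymmetries. Patie and Zhao \cite{PZ} intertwined the reflected stable semigroup with one of Bessel type, and \cite{PSZ} deals with more general self-similar semigroups. Beyond the stable case, Kwa\'snicki \cite{Kw} obtained eigenfunction expansions on the half-line for L\'evy processes with completely monotone jumps, which are signed formulas and do not provide Markov kernels.

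Convolutions on the half-line go back to Kingman \cite{Ki} and Urbanik \cite{Ur}. Positive product formulas were derived from the hyperbolic maximum principle by Levitan \cite{Le} and Ch\'ebli \cite{Ch}, and under weaker assumptions by Sousa, Guerra and Yakubovich \cite{SGY}. On an interval the corresponding result is the Achour--Trim\`eche theorem. We refer to Bakry and Huet \cite{BH} for the latter, and for the link between this ``hypergroup property'' and commuting Markov kernels. These results concern self-adjoint differential operators of order two. Our operators are non-local and non-self-adjoint, and our convolutions need not have an involution. As far as we know, Theorems \ref{B}--\ref{D} have no earlier counterpart for such operators. Their discrete relatives are Askey's criterion for non-negative linearization \cite{As} and the combinatorics of free Appell polynomials \cite{An}, whose generating function is a lattice analogue of $1/(\psi-q)$.

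The subordinator $(A,B)$ is not new. It describes the spine of L\'evy trees \cite{LL,DL}, and the same splitting of jumps underlies Bertoin's extension of Pitman's theorem \cite{B92}. Its role here is that its exponent factorizes the symbol $\psi(\theta)-\psi(\lambda)$ of a non-local wave equation, which gives a substitute for the maximum principle.

Theorem \ref{A} is proved in Section 2. Theorems \ref{B} and \ref{Cc} are proved in Section 3, where we also allow a monotone potential, and Theorem \ref{D} is proved in Section 4. We do not settle the analogue of Theorem \ref{A} for processes with jumps of both signs.

\section{Proof of Theorem \ref{A}}

We write $\tilde F$ for the Laplace transform of a function $F$, and $\phi(\theta)=\psi(\theta)/\theta$. The function $\psi$ is an increasing bijection of $\R^+$, and $\psi'$ and $\phi$ are Bernstein functions.

Let us recall some standard facts, for which we refer to Chapters VI and VII in \cite{B}, Chapter 8 in \cite{K} and Theorem 1 in \cite{Pi}. The function $W$ is positive on $(0,\infty)$, and $W^{(q)}=\sum_{n\ge0}q^nW^{*(n+1)}$. The processes $X,\hat X$ and $Y^\up$ are conservative Feller processes on $\R^+$. When started at zero, they satisfy $X_t\elaw-I_t$ and $\hat X_t\elaw S_t$. For $\theta>0$ and $q=\psi(\theta)$, the resolvents $G_q,\hat G_q$ and $G^\up_q$ of the three processes satisfy
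\begin{align}
q\int e^{-\lambda z}\,G_q(0,dz)&=\frac{q\,(\theta-\lambda)}{\theta\,(q-\psi(\lambda))},\label{G1}\\
\hat G_q(x,dz)&=\Big(\frac{e^{-\theta z}Z^{(q)}(x)}{\phi(\theta)}-W^{(q)}(x-z)\Big)dz,\label{G2}\\
G^\up_q(x,dz)&=\frac{W(z)}{W(x)}\big(e^{-\theta z}W^{(q)}(x)-W^{(q)}(x-z)\big)dz,\label{G3}
\end{align}
the last one for $x>0$. In particular,
\begin{equation}\label{G0}
q\,\hat G_q(0,dz)=\theta e^{-\theta z}dz\qquad\mbox{and}\qquad G^\up_q(0,dz)=e^{-\theta z}W(z)\,dz.
\end{equation}

By construction, $\E[e^{-\theta A_s-\lambda B_s};\,s<\zeta]=e^{-s\kappa(\theta,\lambda)}$ with
\begin{equation}\label{kap}
\kappa(\theta,\lambda)=\int_0^1\psi'(r\theta+(1-r)\lambda)\,dr=\frac{\psi(\theta)-\psi(\lambda)}{\theta-\lambda}\cdot
\end{equation}
Hence $U$ is symmetric and has Laplace transform $1/\kappa$. Since $1/\kappa(\theta,0)=\theta\tilde W(\theta)$, we get
\begin{equation}\label{marg}
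U([0,x]\times\R^+)=W(x),\qquad x\ge0.
\end{equation}

The next lemma is the criterion of Carmona, Petit and Yor \cite{CPY}, with the resolvent equation taking the place of scaling.

\begin{lemma}\label{crit}
Let $(Q_t)$ be $(\hat P_t)$ or $(P^\up_t)$, with resolvent $R_q$. Let $(Q'_t)$ be a conservative Feller semigroup on $\R^+$ or $\R$, with resolvent $R'_q$. Let $\Lambda$ be a continuous kernel from $\R^+$ to the latter space, and $\nu=\Lambda(0,\cdot)$. Then $Q_t\Lambda=\Lambda Q'_t$ for all $t\ge 0$ if and only if
\begin{equation}\label{cr}
R_q(0,\cdot)\,\Lambda=\nu R'_q,\qquad q>0.
\end{equation}
In this case $\Lambda$ is determined by $\nu$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. By \eqref{G0} and the injectivity of the Laplace transform, a function $g\in\Cb$ is determined by the numbers $R_qg(0)$ for $q$ large. This gives the last assertion. Assume now \eqref{cr}, and let $f\in\Cb$ and $q>p>0$. By the resolvent equations,
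$$R_qR_p\Lambda f(0)=\frac{(R_p-R_q)\Lambda f(0)}{q-p}=\frac{\nu(R'_p-R'_q)f}{q-p}=\nu R'_qR'_pf=R_q\Lambda R'_pf(0).$$
The functions $R_p\Lambda f$ and $\Lambda R'_pf$ are in $\Cb$, so they coincide. We conclude by inverting the Laplace transform in $p$, since $Q_t\Lambda f(x)$ and $\Lambda Q'_tf(x)$ are bounded and right-continuous in $t$.
\end{proof}

\begin{lemma}\label{beta}
One has $\beta(0)=0$, and $\beta$ is a.s.\ continuous at each fixed $x\ge0$. Moreover, for $\theta>0$ and $\lambda\ge0$,
\begin{equation}\label{Lb}
\int_0^\infty\theta e^{-\theta x}\,\E[e^{-\lambda\beta(x)}]\,dx=\frac{\kappa(\theta,0)}{\kappa(\theta,\lambda)}\cdot
\end{equation}
\end{lemma}

\begin{proof}
The processes $A$ and $B$ have the same drift and the same jump times, and hence the same intervals of constancy. Therefore $\beta(0)=0$, and the non-decreasing function $\beta$ can be discontinuous at $x$ only if $A$ lands exactly on $x$ by a jump. This event is negligible by the compensation formula, because the L\'evy measure of $A$ has no atoms.

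Let $\mathbf e$ be an independent exponential variable with rate $\theta$, and set $\tau=\inf\{s:A_s>\mathbf e\}\wedge\zeta$. Then $\beta(\mathbf e)=B_{\tau-}$ a.s. Given $(A,B)$, the probability of $\{s<\tau\}$ is the multiplicative functional $e^{-\theta A_s}\Un_{\{s<\zeta\}}$. So $(B_s,\,s<\tau)$ is a killed subordinator with Laplace exponent $\kappa(\theta,\cdot)$. In other words, it is a subordinator with exponent $\kappa(\theta,\cdot)-\kappa(\theta,0)$, run up to an independent exponential time with rate $\kappa(\theta,0)$. The Laplace transform of its terminal value is the right-hand side of \eqref{Lb}.
\end{proof}

\noindent{\bf End of the proof.} By Lemma \ref{beta}, $\V$ is a continuous kernel and $\V(0,\cdot)=\delta_0$. Let $q=\psi(\theta)$. By \eqref{G0}, the left-hand side of \eqref{Lb} is the Laplace transform of $q\hat G_q(0,\cdot)\V$. By \eqref{kap} and \eqref{G1}, the right-hand side is that of $qG_q(0,\cdot)$. Lemma \ref{crit} now gives the intertwining and the uniqueness. Evaluating the intertwining at zero gives the identity in law.

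Since $\beta$ is monotone, $\V$ is a contraction of $\mathcal C$. Hence, for $f\in{\rm Dom}\,L$,
$$t^{-1}(\hat P_t\V f-\V f)=\V\big(t^{-1}(P_tf-f)\big)\longrightarrow\V Lf$$
uniformly as $t\to0$, which is the statement on generators.\qed

\begin{remarks}\label{RA}
(a) If $Y$ has negative mean, then no Markov kernel satisfies $\hat P_t\V=\V P_t$. Indeed, $\hat X$ then has an invariant probability $\pi$, and $\pi\V$ would be invariant for $X$, which tends to infinity.

(b) If $\psi(\theta)=\theta^\alpha$, then $(A,B)$ is stable and $\beta(x)\elaw x\beta(1)$. Formula \eqref{Lb} becomes
$$\E\Big[\frac1{\theta+\beta(1)}\Big]=\frac{\theta^{\alpha-2}(\theta-1)}{\theta^\alpha-1},$$
and the Stieltjes inversion formula shows that $\beta(1)$ has the density \eqref{va}. We recover the theorem of \cite{PS}, on the whole domain of $L$.
\end{remarks}

\section{Product formulas}

\subsection{Proof of Theorem \ref{B} (a) and (b)}
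Let $F$ be continuous on $\R^+$ with at most exponential growth. The function $(x,y)\mapsto M_{x,y}(F)$ is the convolution, on the quadrant, of $U$ with $(x,y)\mapsto F(x+y)$. The Laplace transform of the latter function is $(\tilde F(\lambda)-\tilde F(\theta))/(\theta-\lambda)$. By \eqref{kap}, for large $\theta\ne\lambda$,
\begin{equation}\label{LM}
\iint e^{-\theta x-\lambda y}M_{x,y}(F)\,dx\,dy=\frac{\tilde F(\lambda)-\tilde F(\theta)}{\psi(\theta)-\psi(\lambda)}\cdot
\end{equation}
By \eqref{marg}, $U$ charges no line $\{u=x\}$ or $\{v=y\}$ with $x,y>0$. So $M_{x,y}(F)$ is continuous on $(0,\infty)^2$, and it is continuous from the right at the points of the axes. For $F=W^{(q)}$, the right-hand side of \eqref{LM} equals $(\psi(\theta)-q)^{-1}(\psi(\lambda)-q)^{-1}$. This proves (a).

The following lemma will be used for (b), and again in Section 4.

\begin{lemma}\label{conv}
Let $Q_t$ and $R_q$ be as in Lemma \ref{crit}. Let $(\mu_{x,y})$ be a symmetric and weakly continuous family of probability measures on $\R^+$, such that $\mu_{x,0}=\delta_x$ and
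\begin{equation}\label{res}
R_q(x,\cdot)=\int\mu_{x,y}\,R_q(0,dy),\qquad q>0,\ x\ge0.
\end{equation}
Then $\delta_x\circ\delta_y=\mu_{x,y}$ is a convolution, and it is the only one for which $(Q_t)$ is the semigroup of a L\'evy process. The continuous kernels commuting with $(Q_t)$ are exactly its translations.
\end{lemma}

\begin{proof}
For a probability measure $\nu$, the kernel $T_\nu(y,\cdot)=\nu\circ\delta_y$ is continuous and $T_\nu(0,\cdot)=\nu$. By \eqref{res}, $R_q(0,\cdot)T_\nu=\nu R_q$. By Lemma \ref{crit}, $T_\nu$ commutes with $(Q_t)$, and it is the only continuous kernel which does so and takes the value $\nu$ at zero. The kernel $T_\nu T_{\nu'}$ is continuous, commutes with $(Q_t)$ and takes the value $\nu\circ\nu'$ at zero. Hence $T_\nu T_{\nu'}=T_{\nu\circ\nu'}$, which is associativity. Evaluating $Q_tT_{\delta_x}=T_{\delta_x}Q_t$ at zero gives $\delta_x\circ Q_t(0,\cdot)=Q_t(x,\cdot)$. Finally, any convolution with the latter property satisfies \eqref{res}, and this determines it by \eqref{G0}.
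\end{proof}

Define $\mu_{x,y}$ by the formula in (b) if $x,y>0$, and set $\mu_{x,0}=\mu_{0,x}=\delta_x$. These are probability measures, by (a) with $q=0$. The family is symmetric, and it is continuous on $(0,\infty)^2$.

To deal with the axes, let $\chi=W^{(1)}/W$. The series for $W^{(1)}$ shows that $\chi$ extends continuously by $\chi(0)=1$. Moreover $\chi$ is strictly increasing. Indeed, for $0<z<x$ and $q\ge 0$ the ratio $W^{(q)}(z)/W^{(q)}(x)$ is the expectation of $e^{-qT_x}$, for $Y$ started at $z$, on the event that the passage time $T_x$ at $x$ precedes the exit from $\R^+$. This ratio is thus strictly smaller for $q=1$ than for $q=0$. Now $\mu_{x,y}(\chi)=\chi(x)\chi(y)$ by (a). As $(x,y)\to(x_0,0)$, every limit point of $\mu_{x,y}$ is therefore carried by $[0,x_0]$ and gives $\chi$ the mean $\chi(x_0)$. So it equals $\delta_{x_0}$.

It remains to check \eqref{res}, which is trivial for $x=0$. Let $f$ be continuous with compact support, $F=fW$ and $q=\psi(\lambda)$. By \eqref{G0}, for $x>0$,
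$$W(x)\int\mu_{x,y}(f)\,G^\up_q(0,dy)=\int_0^\infty e^{-\lambda y}M_{x,y}(F)\,dy.$$
This is a continuous function of $x$. Since $F$ has compact support, \eqref{LM} holds for all $\theta>\lambda>0$, and shows that the Laplace transform of this function is $(\tilde F(\lambda)-\tilde F(\theta))/(\psi(\theta)-q)$. The function is thus
$$\tilde F(\lambda)W^{(q)}(x)-W^{(q)}*F(x),$$
which equals $W(x)G^\up_qf(x)$ by \eqref{G3}. Lemma \ref{conv} completes the proof of (b).\qed

\begin{remarks}
(a) For ${\rm Re}\,\lambda\ge0$ and $x\ge0$, one has
\begin{equation}\label{Abel}
W^{(\psi(\lambda))}(x)=\int_{[0,x]\times\R^+}e^{\lambda(x-u-v)}\,U(du,dv).
\end{equation}
Indeed, both sides are right-continuous, with Laplace transform $1/((\theta-\lambda)\kappa(\theta,\lambda))$.

(b) Let $\mathcal A(x,\cdot)$ be the law of $x-u-v$ under $\Un_{\{u\le x\}}U(du,dv)/W(x)$, and let $\mathcal A(0,\cdot)=\delta_0$. By \eqref{Abel}, its Fourier transform is $W^{(\psi(i\xi))}(x)/W(x)$. So $\mathcal A$ is a continuous kernel, and it carries $\circ$ to the ordinary convolution on $\R$. By \eqref{G0}, the Fourier transform of $G^\up_q(0,\cdot)\mathcal A$ is $1/(q-\psi(i\xi))$. Lemma \ref{crit} then shows that $\mathcal A$ intertwines $Y^\up$ with $Y$. For Brownian motion $\mathcal A(x,\cdot)$ is uniform on $[-x,x]$, and this is the intertwining of Rogers and Pitman \cite{RP}.
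\end{remarks}

\subsection{Proof of Theorem \ref{B} (c)}
The ``if'' part is contained in (b). In this paragraph only, $Y$ denotes a general process as in (c), with generator $\mathcal G$, and $T$ is its exit time from $(0,\infty)$. Since $Y$ has unbounded variation, zero is regular for both half-lines. The renewal function $h$ of the descending ladder heights is then continuous, non-decreasing and positive on $(0,\infty)$, with $h(0)=0$. By definition,
$$P^\up_tf(z)=\frac{\E_z[(fh)(Y_t);\,t<T]}{h(z)},\qquad z>0.$$
These laws converge weakly to $P^\up_t(0,\cdot)$ as $z\to0$, and $P^\up_t(0,\cdot)\to\delta_0$ as $t\to0$, see \cite{CD}. For $F\in\mathcal C^\infty_c(0,\infty)$ and $z>0$, Dynkin's formula gives
\begin{equation}\label{Dy}
P^\up_t(F/h)(z)=(F/h)(z)+\int_0^tP^\up_s(\mathcal GF/h)(z)\,ds.
\end{equation}

Suppose that $Y^\up$ is a L\'evy process for a convolution $\circ$, and that some $r>0$ lies in the support of the L\'evy measure of $Y$. Choose a smooth $F\ge0$ with support in $(r/2,2r)$ and $F(r)>0$. Since $\delta_x\circ\delta_r\to\delta_r$ as $x\to0$, we can fix $x\in(0,r/2)$ such that the continuous function
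$$g(y)=\delta_x\circ\delta_y(F/h)\ge0$$
is positive at $r$. By \eqref{Dy},
\begin{equation}\label{Ot}
P^\up_tg(0)=P^\up_t(F/h)(x)\le t\,\|\mathcal GF\|_\infty/h(x).
\end{equation}

Now choose $F_1\in\mathcal C^\infty_c(0,\infty)$ with $0\le F_1\le hg$ and $F_1(r)>0$. The number $\mathcal GF_1(0)$ is the integral of $F_1$ against the L\'evy measure, so it is positive. Hence $\gamma=\mathcal GF_1/h$ tends to $+\infty$ at zero, and it is bounded away from zero's neighbourhoods. For each $N>0$, the function $\gamma\wedge N$ is thus in $\Cb(\R^+)$ and equals $N$ at zero. Applying \eqref{Dy} to $F_1$ and letting $z\to0$, we get
$$P^\up_tg(0)\ge\int_0^tP^\up_s(\gamma\wedge N)(0)\,ds\sim Nt\qquad\mbox{as }t\to0.$$
This contradicts \eqref{Ot} for $N$ large.\qed

\subsection{Proof of Theorem \ref{Cc}}
For $x,y\in[0,a]$, set
$$M^a_{x,y}=M_{x,y}-M_{a,x+y-a},$$
the last term being zero if $x+y<a$. By Theorem \ref{B} (a), for every $q\in\C$,
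$$M^a_{x,y}(W^{(q)})=W^{(q)}(x)W^{(q)}(y)-W^{(q)}(a)W^{(q)}(x+y-a).$$
The product formula is therefore a consequence of the next lemma.

\begin{lemma}
The measure $M^a_{x,y}$ is positive and carried by $[0,a]$.
\end{lemma}

\begin{proof}
We may assume that $n=x+y\ge a$. Set $D=A-B$. The two conditions $A_s\le x$ and $B_s\le y$ together amount to $|D_s-(x-y)|\le n-\Sigma_s$. Hence
$$M^a_{x,y}(F)=\E\int_0^\zeta F(n-\Sigma_s)\Big(\Un_{\{|D_s-(x-y)|\le n-\Sigma_s\}}-\Un_{\{|D_s-(2a-n)|\le n-\Sigma_s\}}\Big)ds.$$
Given $\Sigma$, the variable $D_s$ is an absolutely convergent sum of independent centered uniform variables. Its conditional law is symmetric and unimodal, because this class is closed under convolution (Wintner's theorem) and under weak limits. For such a law, the mass of an interval of given length does not increase as its center moves away from zero. Since $|x-y|\le2a-n$, the bracket has a non-negative conditional expectation, and $M^a_{x,y}\ge0$.

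If $n-\Sigma_s>a$, then $A_s$ and $B_s$ are smaller than $n-a\le\min(x,y)$, and both indicators equal one. So $(a,\infty)$ is not charged.
\end{proof}

We next claim that, for $F$ continuous, $p\in\R$ and $0<x\le a$,
\begin{equation}\label{Sup}
\int_0^aW^{(p)}(a-y)M^a_{x,y}(F)\,dy=W^{(p)}(x)\,(W^{(p)}*F)(a)-W^{(p)}(a)\,(W^{(p)}*F)(x).
\end{equation}
We may take $F$ bounded on $\R^+$. By a change of variable and the symmetry of $M$, the left-hand side equals
$$\int_0^aW^{(p)}(a-y)M_{x,y}(F)\,dy-\int_0^xW^{(p)}(x-y)M_{y,a}(F)\,dy.$$
This expression is defined and continuous for all $(x,a)\in(0,\infty)^2$. By \eqref{LM}, its double Laplace transform is
$$\Big(\frac1{\psi(\lambda)-p}-\frac1{\psi(\theta)-p}\Big)\frac{\tilde F(\lambda)-\tilde F(\theta)}{\psi(\theta)-\psi(\lambda)}=\frac{\tilde F(\lambda)-\tilde F(\theta)}{(\psi(\theta)-p)(\psi(\lambda)-p)}\cdot$$
The right-hand side of \eqref{Sup} has the same transform, which proves the claim.

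\medskip

\noindent{\bf End of the proof.} Let $W^{(p)}$ be a ground state, let $W^{(q)}(a)=0$ and set $F=|W^{(q)}|$. The product formula and the positivity of $M^a_{x,y}$ give $F(x)F(y)\le M^a_{x,y}(F)$. Integrate this inequality against $W^{(p)}(a-y)\,dy$. Since $W^{(p)}(a)=0$, formula \eqref{Sup} yields
$$F(x)\,(W^{(p)}*F)(a)\le W^{(p)}(x)\,(W^{(p)}*F)(a).$$
The common factor is positive, since $F$ does not vanish to the right of zero on a small interval. Hence $F\le W^{(p)}$ on $(0,a]$, and at zero by continuity.\qed

\begin{remarks}
(a) Theorem \ref{Cc} and the existence of a positive product formula on the half-line also hold when $Y$ has negative mean and non-monotone paths. If $\theta_0$ is the positive root of $\psi$, it suffices to apply them to $\psi(\theta_0+\cdot)$, whose scale functions are $e^{-\theta_0x}W^{(q)}(x)$.

(b) In the stable case $W^{(q)}(x)=x^{\alpha-1}E_{\alpha,\alpha}(qx^\alpha)$. If $z_1$ is the largest real zero of $E_{\alpha,\alpha}$, we obtain $|E_{\alpha,\alpha}(tz)|\le E_{\alpha,\alpha}(tz_1)$ for every complex zero $z$ and every $t\in[0,1]$.
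\end{remarks}

\subsection{Adding a potential}
The product formula does not depend on spatial homogeneity. Let $V$ be a bounded continuous function on $\R^+$. If $Y$ is killed at rate $V$, the role of $W^{(q)}$ is played by the solution $H^{(q)}$ of the Volterra equation $H=W+W*((q+V)H)$. For $\psi(\theta)=\theta^2$, the next statement is the classical case of a Sturm--Liouville operator with a non-increasing potential.

\begin{prop}
If $V$ is non-increasing, then for all $x,y\ge0$ there is a positive measure $M^V_{x,y}$ on $[0,x+y]$ such that $H^{(q)}(x)H^{(q)}(y)=M^V_{x,y}(H^{(q)})$ for every $q\in\C$.
\end{prop}

\begin{proof}
The function $H=H^{(q)}$ is continuous and has at most exponential growth. Set $w(x,y)=H(x)H(y)$ and $g(x,y)=(V(x)-V(y))w(x,y)$. The Volterra equation gives
$$(\psi(\theta)-\psi(\lambda))\,\tilde w(\theta,\lambda)=\tilde H(\lambda)-\tilde H(\theta)+\tilde g(\theta,\lambda).$$
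Since $g$ is antisymmetric, the function $\int_0^xg(s,x+y-s)\,ds$ vanishes on both axes and equals
$$Jw(x,y)=\int_0^{x\wedge y}\big(V(s)-V(x+y-s)\big)\,w(s,x+y-s)\,ds.$$
Its derivative in the direction $(1,-1)$ is $g$, so its Laplace transform is $\tilde g/(\theta-\lambda)$. By \eqref{kap}, \eqref{LM} and right-continuity,
$$w=M(H)+Kw,$$
where $M(H)(x,y)=M_{x,y}(H)$ and $Kw=U*Jw$.

The operator $K$ does not depend on $q$, and it is positive because $V$ is non-increasing. On the bounded Borel functions on the triangle $\{x,y\ge 0,\ x+y\le n\}$, with the norm $\sup e^{-\gamma(x\wedge y)}|w(x,y)|$, it has norm at most $2\|V\|_\infty W(n)/\gamma$. This is less than one for $\gamma$ large. Hence $w=\sum_{j\ge0}K^jM(H)$. For fixed $(x,y)$, the map $F\mapsto\sum_jK^jM(F)(x,y)$ is a positive linear form on the continuous functions on $[0,x+y]$, and it defines $M^V_{x,y}$.
\end{proof}

\section{The reflected process}

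We now prove Theorem \ref{D}. Let $(\mu_{x,y})$ be a weakly continuous family of probability measures on $\R^+$. Take $q=\psi(\lambda)$ in \eqref{G2}, and then the Laplace transform in $x$. We see that \eqref{res} holds for $R_q=\hat G_q$ if and only if
\begin{equation}\label{dens}
\iint e^{-\theta x-\lambda y}\mu_{x,y}(dz)\,dx\,dy=\frac{\phi(\theta)e^{-\lambda z}-\phi(\lambda)e^{-\theta z}}{\psi(\theta)-\psi(\lambda)}\,dz,\qquad\theta>\lambda>0.
\end{equation}
The Laplace transform in $z$ of the right-hand side is
$$\mathcal M(\theta,\lambda,\eta)=\frac1{\psi(\theta)-\psi(\lambda)}\Big(\frac{\phi(\theta)}{\lambda+\eta}-\frac{\phi(\lambda)}{\theta+\eta}\Big).$$

\subsection{The condition is necessary}
If $\hat X$ is a L\'evy process for $\diamond$, then $\mu_{x,y}=\delta_x\diamond\delta_y$ satisfies \eqref{dens}. As $\theta\downarrow\lambda$, the density on the right-hand side becomes
$$e^{-\lambda z}\,\frac{\phi'(\lambda)+z\phi(\lambda)}{\psi'(\lambda)}\cdot$$
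Take $\lambda=s+\varepsilon$ with $s,\varepsilon>0$, and integrate against $\varepsilon^2e^{sz}$. We obtain
$$\varepsilon^2\iiint e^{-\varepsilon(x+y)}e^{-s(x+y-z)}\mu_{x,y}(dz)\,dx\,dy=\frac{\phi(s+\varepsilon)+\varepsilon\phi'(s+\varepsilon)}{\psi'(s+\varepsilon)}\cdot$$
The right-hand side is at most one, because $\psi'(\lambda)=\phi(\lambda)+\lambda\phi'(\lambda)$ and $\phi'\ge 0$. Letting $s\to\infty$, we see that the measure on the left-hand side is carried by $\{z\le x+y\}$. So both sides are CM in $s$, and so is their limit $\varrho(s)$ as $\varepsilon\to0$.

\subsection{The condition is sufficient}
We need a positivity lemma and a uniqueness lemma.

\begin{lemma}\label{pos}
If $\varrho$ is {\rm CM}, then $\mathcal M$ is the Laplace transform of a positive measure on the cone $\Gamma=\{(x,y,z)\in(\R^+)^3:\ z\le x+y\}$.
\end{lemma}

\begin{proof}
Set $\omega=\theta+\lambda+\eta$, and denote divided differences by brackets, so that $\kappa(\theta,\lambda)=\psi[\theta,\lambda]$. The explicit formula for $\phi[\theta,\lambda,\omega]$ gives
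$$\kappa(\theta,\lambda)\,\mathcal M=\frac{\phi(\omega)}{(\omega-\theta)(\omega-\lambda)}-\phi[\theta,\lambda,\omega].$$
On the other hand, $\phi(\omega)=\varrho(\omega)\psi'(\omega)$ and
$$\psi'(\omega)=\psi[\omega,\omega]=\kappa(\theta,\lambda)+(\omega-\theta)\,\psi[\theta,\lambda,\omega]+(\omega-\lambda)\,\psi[\lambda,\omega,\omega].$$
Since $\omega-\lambda=\theta+\eta$ and $\omega-\theta=\lambda+\eta$, it follows that
\begin{align*}
\mathcal M&=\frac{\varrho(\omega)}{(\theta+\eta)(\lambda+\eta)}\\
&\quad+\frac1{\kappa(\theta,\lambda)}\Big(\frac{\varrho(\omega)\,\psi[\theta,\lambda,\omega]}{\theta+\eta}+\frac{\varrho(\omega)\,\psi[\lambda,\omega,\omega]}{\lambda+\eta}-\phi[\theta,\lambda,\omega]\Big).
\end{align*}

The class of Laplace transforms of positive measures on $\Gamma$ is stable under sums, products and positive mixtures. It contains $1/\kappa$, which is the transform of $U\otimes\delta_0$. By Bernstein's theorem, it also contains every CM function of $\theta+\eta$, of $\lambda+\eta$, or of a convex combination of $\theta,\lambda$ and $\omega$. By the Hermite--Genocchi formula, a second divided difference is a positive mixture of the second derivative over the convex combinations of the nodes. As $\psi''$ and $-\phi''$ are CM, the class contains $\psi[\theta,\lambda,\omega]$, $\psi[\lambda,\omega,\omega]$ and $-\phi[\theta,\lambda,\omega]$. Hence it contains $\mathcal M$.
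\end{proof}

\begin{lemma}\label{uni}
Let $\nu$ be a finite signed measure with compact support in $\R^+$. If $\nu(Z^{(q)})=0$ for all $q\ge0$, then $\nu=0$.
\end{lemma}

\begin{proof}
The case $q=0$ gives $\nu(\R^+)=0$. Setting $g(z)=\nu((z,\infty))$, we deduce that $\int gW^{(q)}=0$ for all $q>0$. Let $q=\psi(\theta)$ with $\theta\ge1$. Since $\kappa(\theta,\theta)=\psi'(\theta)$, formula \eqref{Abel} gives
$$0\le\frac{e^{\theta z}}{\psi'(\theta)}-W^{(q)}(z)=\int_{\{u>z\}}e^{\theta(z-u-v)}\,U(du,dv)\le\int e^{z-u}\,U(du,dv)=\frac{e^z}{\psi(1)}\cdot$$
Hence $\int e^{\theta z}g(z)\,dz=O(\psi'(\theta))=O(\theta)$ as $\theta\to\infty$. On the other hand, if $g$ is not a.e.\ zero, the theorems of Paley--Wiener and Phragm\'en--Lindel\"of give
$$\limsup_{\theta\to\infty}\frac1\theta\log\Big|\int e^{\theta z}g(z)\,dz\Big|=\max{\rm supp}\,g>0.$$
So $g=0$ a.e., and $\nu=0$.
\end{proof}

\noindent{\bf End of the proof.} Assume that $\varrho$ is CM. Since $\mathcal M(\theta,\lambda,0+)=1/(\theta\lambda)$, the measure in Lemma \ref{pos} has the form $\mu_{x,y}(dz)\,dx\,dy$. Here $\mu_{x,y}$ is a probability measure on $[0,x+y]$, defined for a.e.\ $(x,y)$, and \eqref{dens} holds.

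For $q\ge0$, the Laplace transform of $Z^{(q)}$ is $\phi/(\psi-q)$. Integrating $Z^{(q)}$ against \eqref{dens}, with $\theta>\lambda$ large, we find that the double Laplace transform of $\mu_{x,y}(Z^{(q)})$ is
$$\frac{\phi(\theta)\phi(\lambda)}{\psi(\theta)-\psi(\lambda)}\Big(\frac1{\psi(\lambda)-q}-\frac1{\psi(\theta)-q}\Big)=\frac{\phi(\theta)}{\psi(\theta)-q}\times\frac{\phi(\lambda)}{\psi(\lambda)-q}\cdot$$
So, outside a negligible set of $(x,y)$, we have $\mu_{x,y}(Z^{(q)})=Z^{(q)}(x)Z^{(q)}(y)$ for all rational $q\ge0$. By analyticity, this extends to all $q\in\C$.

Taking weak limits, we obtain for \emph{every} $(x,y)$ a probability measure on $[0,x+y]$ with this property. It is unique by Lemma \ref{uni}, and we still call it $\mu_{x,y}$. By uniqueness and compactness, the family is weakly continuous and symmetric, and $\mu_{x,0}=\delta_x$ because $Z^{(q)}(0)=1$. It satisfies \eqref{dens}, and hence \eqref{res}. Lemma \ref{conv} gives the remaining assertions of Theorem \ref{D}.\qed

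\subsection{Proof of the Corollary}
Here $\psi(\theta)=\theta^\alpha$ and $\varrho=1/\alpha$, so Theorem \ref{D} applies. Cauchy's formula on the cut plane gives the classical representation
$$\int_0^\infty\frac{\ell_1(t)}{s+t}\,dt=\frac{s^{\alpha-1}}{s^\alpha-1}-\frac1{\alpha(s-1)}\cdot$$
Since $\ell_x(t)=\ell_1(t/x)/x$, it follows that
$$\iint e^{-\theta x-\lambda t}\ell_x(t)\,dx\,dt=\frac{\phi(\theta)}{\psi(\theta)-\psi(\lambda)}-\frac1{\alpha(\theta-\lambda)}=:j(\theta,\lambda).$$
Consider the family of measures
$$\frac1\alpha\,\delta_{x+y}(dz)+\big(\ell_y(x-z)\Un_{\{0<z<x\}}+\ell_x(y-z)\Un_{\{0<z<y\}}\big)dz.$$
It is weakly continuous for $x,y>0$, and its triple Laplace transform is
$$\frac1{\alpha(\theta+\eta)(\lambda+\eta)}+\frac{j(\lambda,\theta)}{\theta+\eta}+\frac{j(\theta,\lambda)}{\lambda+\eta}=\mathcal M(\theta,\lambda,\eta).$$
It therefore coincides with $\delta_x\diamond\delta_y$, and the Corollary is formula \eqref{ZZ}.\qed

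\begin{remarks}
(a) Let $\psi(\theta)=\int_{[1,2]}\theta^\alpha\,\sigma(d\alpha)$ for a finite measure $\sigma$ which charges $(1,2]$. The function $1/\varrho=\theta\psi'/\psi$ is holomorphic on $\C\setminus(-\infty,0]$. For $\theta=re^{it}$ with $t\in(0,\pi)$, its imaginary part has the sign of
$$\iint(\alpha-\alpha')\sin((\alpha-\alpha')t)\,r^{\alpha+\alpha'}\,\sigma(d\alpha)\,\sigma(d\alpha')\ge0.$$
So $1/\varrho$ is a complete Bernstein function, and $\varrho$ is CM. Theorem \ref{D} thus applies to all derivatives of distributed order in $[1,2]$.

(b) If $Y$ has bounded variation, then $\varrho<1$ and $\varrho(\infty)=1$, so that $\varrho$ is not CM. In this case $\hat X$ is a L\'evy process for no convolution, although Theorem \ref{A}, Theorem \ref{B} (a) and (b), and Theorem \ref{Cc} all hold.
\end{remarks}

\end{document}
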